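\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Polytopes with $2d+2$ vertices and fewest edges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pineda-Villavicencio, Ugon and Yost determined all $d$-polytopes with $2d+2$ vertices and at most $d^2+2d-3$ edges: there are two infinite families and four sporadic examples. We give a short proof of their theorem for all $d\ge3$. A count of missing edges shows that such a polytope has at most $d+3$ facets. A planar Gale diagram then reduces the classification to one equation in small integers.
\end{abstract}

\maketitle

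\section{Background: examples, Gale diagrams and missing edges}

Our subject is the least number of edges that a $d$-polytope with a given number of vertices can have. We write $v(P)$ and $e(P)$ for the numbers of vertices and edges of $P$, and we identify combinatorially equivalent polytopes. Following \cite{PUY18}, the \emph{excess} of a vertex $u$ is $\xi(u)=\deg u-d$, and $u$ is \emph{simple} if $\xi(u)=0$. The excess of a set of vertices is the sum of the excesses of its members, so that $\xi(P)=2e(P)-dv(P)$.

Gr\"unbaum \cite[Sec.~10.2]{Gru03} conjectured the minimum for $v\le 2d$. His conjecture was proved for edges in \cite{PUY19}, which also treats $v=2d+1$, and for faces of all dimensions by Xue \cite{Xue21}. Pineda-Villavicencio, Ugon and Yost \cite{PUY22} then settled $v=2d+2$; their result is Theorem~\ref{thm:main} below. Their proof is an induction on $d$, with a case for each range of sizes of the largest facet. It uses Minkowski decomposability, the classifications for $2d$ and $2d+1$ vertices, and a separate treatment of $d=4$ from \cite{PUY18}. The lower bound has since been extended to faces of all dimensions \cite{PTWY26} and to $v\le3d-1$ \cite{PW25}. Those two papers show that the minimisers have at most $d+3$ facets, but \cite{PTWY26} takes the case of edges from \cite{PUY22}, and \cite{PW25} quotes the case $v=2d+2$ from \cite{PTWY26}.

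Here we prove the bound on the number of facets first, and directly. The main new ingredient is Lemma~\ref{lem:facets}, which bounds the number of facets of a polytope in terms of the vertices outside just one of them. We use no result from the papers just mentioned, only the classical facts in Theorem~\ref{thm:classical}.

We begin with the examples, named as in \cite{PUY22}. Let $\Delta_{m,n}$ be the product of an $m$-simplex and an $n$-simplex. The \emph{triplex} $M_{k,d-k}$ is the $(d-k)$-fold pyramid over $\Delta_{1,k-1}$. It has $2k$ simple vertices and $d-k$ apices of excess $k-1$. Truncating a simple vertex replaces it by $d$ simple vertices, and truncating an edge with simple ends replaces those ends by $2d-2$ simple vertices. Neither operation changes any other degree.

\begin{itemize}
\item $A_d$ is the prism over $M_{2,d-3}$. It has $2d-6$ vertices of excess 1 and eight simple vertices.
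\item $B_d$ is $M_{3,d-3}$ with a simple vertex truncated. It has $d-3$ vertices of excess 2 and $d+5$ simple vertices.
\item $C_4$ is $M_{2,2}$ with an edge of its square truncated. It has two vertices of excess 1 and eight simple vertices.
\item $\Sigma_4=\{x\in\mathbb R^4: x\ge0,\ x_1\le1,\ x_2\le1,\ x_3+x_4\le x_1+x_2\}$. The origin has excess 2, and the other nine vertices are simple.
\end{itemize}

Each of these has $2d+2$ vertices and excess $2d-6$, hence $d^2+2d-3$ edges. In dimension three, $A_3$ is the cube and $B_3$ is the 5-wedge; they are the two simple 3-polytopes with six facets (see, for example, \cite{BD73}). For $d\ge4$ the examples are neither simple nor pyramids, and they are pairwise distinct. Indeed, the number of nonsimple vertices separates $A_d$ from $B_d$ and $C_4$ from $\Sigma_4$. Moreover $A_4$ and $B_4$ have a facet with eight vertices, while the facets of $C_4$ and $\Sigma_4$ have at most seven.

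\begin{theorem}\label{thm:classical}
Let $P$ be a $d$-polytope, $d\ge2$.
\begin{enumerate}[(i)]
\item \textup{(Balinski \cite{Bal61})} The graph of $P$ is $d$-connected.
\item \textup{(Barnette \cite{Bar71})} If $P$ is simple and has $d+3$ facets, then $v(P)\ge3d-1$.
\item \textup{(\cite[Sec.~6.1]{Gru03}, dualised)} If $P$ has $d+2$ facets, then it is an $r$-fold pyramid over $\Delta_{m,n}$, where $m,n\ge1$, $r\ge0$ and $m+n+r=d$. In particular, $v(P)=d+1+mn$.
\item \textup{(Gale diagrams; \cite[Secs.~5.4, 6.3]{Gru03}, dualised)} If $P$ has $d+3$ facets and is not a pyramid, then we can assign a nonzero vector of $\mathbb R^2$ to each facet so that the following hold. A set of facets is the set of all facets not containing some nonempty face if and only if the origin lies in the relative interior of the convex hull of its vectors. Every open half-plane with the origin on its boundary contains at least two of the vectors, counted with multiplicity.
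\end{enumerate}
\end{theorem}

A vertex is simple if and only if it lies in exactly $d$ facets. If $x$ is simple, with neighbours $y_1,\dots,y_d$, these facets can be labelled $F_1,\dots,F_d$ so that $F_i$ contains every neighbour of $x$ except $y_i$. Any two of them meet in a ridge, and any $d-1$ of them meet in an edge at $x$.

For a set $X$ of vertices, let $\mu(X)$ be the number of \emph{missing edges}, that is, nonadjacent pairs, within $X$. For a $d$-polytope $P$ with $d+s$ vertices, put
\[\delta(P)=s(s-1)-\mu(P).\]
This is the amount by which $e(P)$ exceeds Gr\"unbaum's bound $\binom{d+s}{2}-2\binom s2$. Given a facet $F$, let $X$ be the set of vertices outside $F$, and put
\[k(F)=|X|,\qquad \eps(F)=\xi(X)+\mu(X).\]
Thus $1\le k(F)\le s$, and $k(F)=s$ exactly when $F$ is a simplex. The next lemma is the facet-by-facet count of \cite{PUY19,Xue21}, written as an identity.

\begin{lemma}\label{lem:identity}
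Let $P$ be a $d$-polytope with $d+s$ vertices, $F$ a facet, and $k=k(F)$. Then
\begin{equation}\label{eq:identity}
\delta(P)=\delta(F)+(k-2)(s-k)+\eps(F).
\end{equation}
Consequently $\delta(P)\ge0$ for every polytope $P$.
\end{lemma}

\begin{proof}
A vertex $u$ has $s-1-\xi(u)$ non-neighbours. Summing over $X$ counts the missing edges within $X$ twice, so $\mu(P)=\mu(F)+k(s-1)-\eps(F)$. As $F$ has $(d-1)+(s-k+1)$ vertices, $\mu(F)=(s-k+1)(s-k)-\delta(F)$, and \eqref{eq:identity} follows.

If $k\ge2$, then \eqref{eq:identity} gives $\delta(P)\ge\delta(F)$. If $k=1$, then $P$ is a pyramid over $F$, so $\eps(F)=s-1$ and $\delta(P)=\delta(F)$. A segment has $\delta=0$, and the last assertion follows by induction on $d$.
\end{proof}

The following consequence, and the idea of obtaining it from a vertex figure, come from \cite[Sec.~2]{PWY24}. Its second part is the Excess Theorem of \cite{PUY18}.

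\begin{corollary}\label{cor:neighbours}
A nonsimple vertex $u$ of a $d$-polytope $P$ has at most $2\xi(u)+2$ simple neighbours. Hence a nonsimple $d$-polytope has excess at least $d-2$.
\end{corollary}

\begin{proof}
The vertex figure $Q$ at $u$ has $(d-1)+s$ vertices, where $s=\xi(u)+1\ge2$. Each simple vertex of $Q$ has $s-1$ non-neighbours, and $\mu(Q)\le s(s-1)$ by Lemma~\ref{lem:identity}. So $Q$ has at most $2s$ simple vertices. An edge from $u$ to a simple vertex lies in exactly $d-1$ facets, and so gives a simple vertex of $Q$. This proves the first claim. It follows that $u$ has at least $d-2-\xi(u)$ nonsimple neighbours, which proves the second.
\end{proof}

\section{The minimisers with $2d+2$ vertices}

\begin{theorem}[\cite{PUY22}]\label{thm:main}
For $d\ge3$, a $d$-polytope with $2d+2$ vertices has at most $d^2+2d-3$ edges if and only if it is one of the following:
\begin{enumerate}[(i)]
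\item $A_d$ or $B_d$;
\item $C_4$ or $\Sigma_4$, with $d=4$;
\item $\Delta_{2,3}$, with $d=5$;
\item the pyramid over $\Delta_{2,4}$, with $d=7$.
\end{enumerate}
All of these have exactly $d^2+2d-3$ edges, apart from $\Delta_{2,3}$, which has $30$.
\end{theorem}

When $v(P)=2d+2$ we have $s=d+2$ and $\delta(P)=e(P)-(d^2-1)$. The bound on the number of edges therefore has two equivalent forms:
\begin{equation}\label{eq:hyp}
\xi(P)\le2d-6,\qquad\qquad\delta(P)\le2d-2.
\end{equation}

We prepare for the proof with three lemmas. The first applies to polytopes with any number of vertices. Facets through three simple vertices outside a given facet were counted in a similar way in \cite{PUY22}.

\begin{lemma}\label{lem:facets}
Let $F$ be a facet of a $d$-polytope $P$, where $d\ge2$, and let $k=k(F)$.
\begin{enumerate}[(i)]
\item If $\eps(F)\le k-2$, then $P$ has at most $d+3$ facets.
\item If $\eps(F)\le k-3$, then $P$ has at most $d+2$ facets.
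\end{enumerate}
\end{lemma}

\begin{proof}
Split the vertices outside $F$ into the set $S$ of simple ones and the set $N$ of nonsimple ones. Let $H$ be the graph on $S$ formed by the missing edges. Since $\eps(F)\ge\mu(S)+|N|$, the graph $H$ has at most $|S|-2$ edges, so at least two of its components are trees. In case (ii), at least three are. Vertices in different components of $H$ are adjacent in $P$.

We first count the facets that meet $S$, by listing the vertices of $S$ one at a time. A simple vertex adjacent to an earlier vertex lies in at most one facet not yet counted. A simple vertex adjacent to two earlier vertices lies in none.

Start with vertices $x$ and $y$ from two different tree components, each of degree at most one in $H$. They account for at most $d+1$ facets. Let $x'$ and $y'$ be their neighbours in $H$, where these exist. All other vertices of $S$ are adjacent to both $x$ and $y$; we list them next, and they add nothing. Now $x'$ is adjacent to $y$, while $y'$ is adjacent to $x$ and to $x'$, so together they add at most one facet. Thus at most $d+2$ facets meet $S$. This improves to $d+1$ if $\mu(S)=0$, as then $x'$ and $y'$ do not exist. It also improves to $d+1$ in case (ii), as a vertex of a third component gives each of $x'$ and $y'$ a second earlier neighbour.

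If every facet other than $F$ meets $S$, we are done. So let $G\ne F$ be a facet that misses $S$. It contains some $u\in N$. At least $d-1$ neighbours of $u$ lie in $G$, so at most $\xi(u)+1$ lie in $S$. In other words, $\xi(u)$ and the number of missing edges between $u$ and $S$ add up to at least $|S|-1$. Every other vertex of $N$ has excess at least one, so
\[\eps(F)\ge(|S|-1)+(|N|-1)+\mu(S)+\mu(N)=k-2+\mu(S)+\mu(N).\]
This is impossible in case (ii). In case (i) it forces $\mu(S)=\mu(N)=0$, and it forces $u$ to have exactly $d-1$ neighbours outside $S$. These neighbours all lie in $G$, so $N\subset G$, and together with $u$ they span the hyperplane of $G$. Since this holds for every such $G$ and every $u\in G\cap N=N$, the facet $G$ is unique. Counting $F$, $G$ and the facets that meet $S$, we find at most $d+3$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $d\ge3$. A $d$-polytope $P$ with $2d+2$ vertices that satisfies \eqref{eq:hyp} has at most $d+3$ facets.
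\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:facets}(i), every facet $F$ has $\eps(F)\ge k-1$, where $k=k(F)$. So \eqref{eq:identity} and \eqref{eq:hyp} give
\begin{equation}\label{eq:range}
\delta(F)+(k-2)(d+3-k)\le2d-3.
\end{equation}
For $4\le k\le d+1$, the product is at least $2(d-1)$. Hence \emph{every facet is a simplex or has $k\le3$.}

Next, \emph{a facet $F$ with $k(F)=3$ has no simplex as a facet.} Suppose that $R$ is one. Of the $2d-1$ vertices of $F$, exactly $d$ lie outside $R$. Applying \eqref{eq:identity} to the polytope $F$ and its facet $R$, and then using \eqref{eq:range}, we get $\eps(R)=\delta(F)\le d-3$. By Lemma~\ref{lem:facets}(ii), $F$ has at most $(d-1)+2$ facets, so it is a multifold pyramid over some $\Delta_{m,n}$ with $m\le n$. If $m\ge2$, every facet of $F$ contains a quadrilateral, which $R$ does not. So $m=1$ and $v(F)=d+n\le2d-2$, a contradiction.

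Now let $x$ be any simple vertex, with neighbours $y_i$ and facets $F_i$ labelled as in Section~1. Each neighbour of $x$ lies outside one of these facets, and each of the $d+1$ non-neighbours lies outside at least two. Therefore
\[k(F_1)+\dots+k(F_d)\ge3d+2.\]
Some term exceeds 3, so we may assume that $F_1$ is a simplex. Every other $F_i$ meets $F_1$ in a simplex ridge, so $k(F_i)\ne3$. As $(d+2)+2(d-1)<3d+2$, a second facet, say $F_2$, is also a simplex.

For $i\ge3$, the vertex $y_i$ lies in both simplices, so it is adjacent to $x$ and to all $y_j$ with $j\ne i$. If $y_i$ were simple, these $d-1$ vertices $y_j$ would separate $\{x,y_i\}$ from the rest of the graph, contrary to Balinski's theorem. Hence \emph{every simple vertex has at least $d-2$ nonsimple neighbours.}

Since $\xi(P)\le2d-6$, there are at least eight simple vertices. So at least $8(d-2)$ edges join a simple vertex to a nonsimple one. But by Corollary~\ref{cor:neighbours}, a nonsimple vertex $u$ lies on at most $2\xi(u)+2\le4\xi(u)$ such edges, so there are at most $4\xi(P)\le8(d-3)$ of them. This is a contradiction.
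\end{proof}

In the last lemma we record a planar Gale diagram as a word in two letters. This is the usual passage to an affine Gale diagram \cite[Sec.~6.4]{Zie95}.

\begin{lemma}\label{lem:gale}
Consider the $d$-polytopes with $2d+2$ vertices and $d+3$ facets that satisfy \eqref{eq:hyp} and are neither simple nor pyramids. There are at most four of them if $d=4$, and at most two if $d\ge5$.
\end{lemma}

\begin{proof}
Take a Gale diagram of such a polytope $P$. The vertices of $P$ correspond to the minimal sets of vectors with the origin in the relative interior of their convex hull. These sets are triples, which give simple vertices, and pairs of opposite vectors. As $P$ is not simple, some line through the origin has vectors on both of its rays. Say there are $p$ vectors on one ray and $q$ on the other, with $a$ vectors on one side of the line and $b$ on the other. Then $p+q+a+b=d+3$ and $a,b\ge2$.

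The edges at the vertex given by an opposite pair on this line correspond to the minimal ways of enlarging the pair to the set of another face. We can add one more vector on the line, or one vector from each side. So this vertex has degree $p+q-2+ab$, and excess $(a-1)(b-1)$. The line thus contributes $pq(a-1)(b-1)$ to $\xi(P)$. This is a product of four positive integers with sum $d+1$, so it is at least $d-2$. By \eqref{eq:hyp}, \emph{there is only one such line}.

After a rotation and positive rescalings, the diagram consists of $p$ copies of $(1,0)$, $q$ copies of $(-1,0)$, $a$ upper vectors of the form $(t,1)$, and $b$ lower vectors of the form $-(t,1)$. No upper vector has the same $t$ as a lower one. Listing the upper and lower vectors by increasing $t$ gives a word in the letters $\U$ and $\Lo$. The vertices of $P$ then correspond to
\begin{itemize}
\item the $pq$ opposite pairs;
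\item a copy of $(1,0)$ together with a subsequence $\U\Lo$;
\item a copy of $(-1,0)$ together with a subsequence $\Lo\U$;
\item the subsequences $\U\Lo\U$ and $\Lo\U\Lo$.
\end{itemize}
In particular, $p$, $q$ and the word determine the vertex--facet incidences. By reflecting or negating the diagram we may reverse the word or exchange its letters, provided that we exchange $p$ and $q$ each time.

Let $\alpha$ and $\beta$ count the subsequences $\U\Lo$ and $\Lo\U$, so that $\alpha+\beta=ab$. Let $\tau$ count the subsequences $\U\Lo\U$ and $\Lo\U\Lo$. Then
\[pq+p\alpha+q\beta+\tau=v(P)=2(p+q+a+b)-4.\]
With $p'=p-1$ and $q'=q-1$, this becomes
\begin{equation}\label{eq:word}
p'q'+(\alpha-1)p'+(\beta-1)q'+(a-2)(b-2)+\tau=3.
\end{equation}

Suppose that $\tau=0$. We may take the word to be $\U^a\Lo^b$, so $\alpha=ab$ and $\beta=0$. If $c$ separates the values of $t$ in the two blocks, the half-plane $\{(z_1,z_2):z_1>cz_2\}$ contains only the copies of $(1,0)$. Hence $p'\ge1$. Now \eqref{eq:word} reads $(p'-1)q'+(ab-1)p'+(a-2)(b-2)=3$, which forces $a=b=p=2$ and $q=d-3$. This gives one polytope in each dimension.

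Suppose that $\tau>0$. Then $\alpha,\beta\ge1$, so no term of \eqref{eq:word} is negative, and $\tau\le3$. Fix one alternating subsequence of length three. Each further letter of the word forms another with two of its three letters, so $\tau\ge a+b-2$. Thus $a+b\le5$, and we may assume that $a=2$ and $b\le3$. The word $\Lo^i\U\Lo^j\U\Lo^l$ has $\tau=j+i(j+l)+(i+j)l$. Up to symmetry, the condition $1\le\tau\le3$ leaves four words.
\[
\begin{array}{lcll}
\text{word}&(\alpha,\beta,\tau)&\text{equation \eqref{eq:word}}&\text{solutions}\\ \hline
\U\Lo\U\Lo&(3,1,2)&p'q'+2p'=1&\text{none}\\
\U\Lo\U\Lo\Lo&(5,1,3)&p'q'+4p'=0&p=1,\ q=d-3\\
\U\Lo\Lo\U&(2,2,2)&p'q'+p'+q'=1&\{p,q\}=\{1,2\},\ d=4\\
\U\Lo\Lo\Lo\U&(3,3,3)&p'q'+2p'+2q'=0&p=q=1,\ d=4
\end{array}
\]
The two solutions in the third row are mirror images. So we obtain at most one more polytope in each dimension, and at most two further ones when $d=4$.
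\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polytopes in (i) and (ii) were checked in Section~1. The polytope $\Delta_{2,3}$ has 12 vertices and 30 edges, and the pyramid over $\Delta_{2,4}$ has 16 vertices and $60=7^2+2\cdot7-3$ edges.

Conversely, let $P$ have $2d+2$ vertices and satisfy \eqref{eq:hyp}. By Lemma~\ref{lem:few} it has $d+2$ or $d+3$ facets. If $P$ is a pyramid, its apex has excess $d+1$.

\smallskip
\textbf{Case 1: $P$ has $d+2$ facets.}
Then $P$ is an $r$-fold pyramid over $\Delta_{m,n}$, with $mn=d+1$ and $m+n+r=d$. Hence $(m-1)(n-1)=r+2$. Since $r(d+1)\le2d-6$, either $r=0$ and $P=\Delta_{2,3}$, or $r=1$ and $P$ is the pyramid over $\Delta_{2,4}$.

\smallskip
\textbf{Case 2: $P$ has $d+3$ facets and is simple or a pyramid.}
If $P$ is simple, Barnette's theorem gives $2d+2\ge3d-1$. So $d=3$, and $P$ is $A_3$ or $B_3$. If $P$ is a pyramid, its base has excess at most $d-7$. Then $d\ge7$, and the base is simple by Corollary~\ref{cor:neighbours}. As the base has $(d-1)+3$ facets, Barnette's theorem gives $2d+1\ge3d-4$, which is false.

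\smallskip
\textbf{Case 3: $P$ has $d+3$ facets and is neither simple nor a pyramid.}
Here $d\ge4$, because $0<\xi(P)\le2d-6$. Lemma~\ref{lem:gale} allows at most four polytopes when $d=4$, and at most two otherwise. The distinct polytopes $A_d$ and $B_d$, together with $C_4$ and $\Sigma_4$ when $d=4$, satisfy \eqref{eq:hyp} and are neither simple nor pyramids. They therefore fall under this case, and they exhaust it.
\end{proof}

\section{Polytopes with more vertices}

Lemmas~\ref{lem:identity} and~\ref{lem:facets} place no restriction on the number of vertices. Together they show that if a $d$-polytope $P$ has $d+s$ vertices and at least $d+3$ facets, then every facet $F$, with $k=k(F)$, satisfies
\[\delta(P)\ge\delta(F)+(k-2)(s-k+1).\]
The rest of our argument depends on the small value $2d-6$. Among polytopes with $2d+\ell$ vertices and at least $d+3$ facets, where $1\le\ell\le d-1$, the least excess is $\ell(d-1-\ell)$ \cite{PW25}. For $3\le\ell\le d-4$, our estimates no longer confine $k$ to the values $1,2,3,s$, nor do they limit the Gale diagram to one line of opposite vectors. We do not know whether the method can be adapted to that range.

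\begin{thebibliography}{99}

\bibitem{Bal61} M.~L. Balinski, On the graph structure of convex polyhedra in $n$-space, \emph{Pacific J. Math.} 11 (1961), 431--434.

\bibitem{Bar71} D.~W. Barnette, The minimum number of vertices of a simple polytope, \emph{Israel J. Math.} 10 (1971), 121--125.

\bibitem{BD73} D. Britton and J.~D. Dunitz, A complete catalogue of polyhedra with eight or fewer vertices, \emph{Acta Cryst. Sect. A} 29 (1973), 362--371.

\bibitem{Gru03} B. Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed., Graduate Texts in Mathematics 221, Springer, 2003.

\bibitem{PTWY26} G. Pineda-Villavicencio, A. Tritama, J. Wang and D. Yost, A lower bound theorem for $d$-polytopes with $2d+2$ vertices, \emph{Electron. J. Combin.} 33(2) (2026), P2.26.

\bibitem{PUY18} G. Pineda-Villavicencio, J. Ugon and D. Yost, The excess degree of a polytope, \emph{SIAM J. Discrete Math.} 32 (2018), 2011--2046.

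\bibitem{PUY19} G. Pineda-Villavicencio, J. Ugon and D. Yost, Lower bound theorems for general polytopes, \emph{European J. Combin.} 79 (2019), 27--45.

\bibitem{PUY22} G. Pineda-Villavicencio, J. Ugon and D. Yost, Minimum number of edges of polytopes with $2d+2$ vertices, \emph{Electron. J. Combin.} 29(3) (2022), P3.18; arXiv:2005.06746.

\bibitem{PW25} G. Pineda-Villavicencio and J. Wang, A lower bound theorem for $d$-polytopes with at most $3d-1$ vertices, arXiv:2512.07456 (2025).

\bibitem{PWY24} G. Pineda-Villavicencio, J. Wang and D. Yost, Polytopes with low excess degree, arXiv:2405.16838 (2024).

\bibitem{Xue21} L. Xue, A proof of Gr\"unbaum's lower bound conjecture for general polytopes, \emph{Israel J. Math.} 245 (2021), 991--1000.

\bibitem{Zie95} G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
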